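\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rpos}{\mathbb{R}_{\ge 0}}
\newcommand{\pn}{\mathcal{N}}
\newcommand{\dn}{\mathcal{D}}
\newcommand{\msrc}{m_{\mathrm{src}}}
\newcommand{\mtgt}{m_{\mathrm{tgt}}}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ri}{ri}

\title{Minimal Separators in Continuous Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Blondin and Esparza showed that unreachability in a continuous Petri net with places $P$ and transitions $T$ is witnessed by a locally closed bi-separator with at most $2|T|+1$ clauses, computable in polynomial time and checkable in NC. They left open how to obtain minimal explanations, and they handled sets of markings by altering the net.

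We prove that: (a)~a locally closed bi-separator with the \emph{minimum} number of clauses can be computed in polynomial time; (b)~this number is at most $\min(\lfloor (2|P|+4)/3\rfloor,\lfloor (2|T|+8)/5\rfloor)$, a bound that is exact for all values of $|P|$ and $|T|$.

We also treat unreachability between two polyhedra of markings on the original net. We compute in polynomial time a separator with the fewest clauses among all separators in disjunctive normal form, together with a proof of its correctness that can be checked in $\mathrm{TC}^0$.
\end{abstract}

\section{Introduction}

In a continuous Petri net, transitions may fire by arbitrary positive real amounts. This relaxation overapproximates the usual semantics, and its reachability problem is only P-complete~\cite{FH15}. It is therefore a standard tool for proving safety properties~\cite{BFHH17}. Such a proof can be presented as a \emph{separator}: a formula of linear arithmetic that holds at the source marking $\msrc$, is preserved by all transitions, and fails at the target marking $\mtgt$.

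Blondin and Esparza~\cite{BE24} observed that recognizing separators is coNP-hard, and introduced \emph{locally closed bi-separators}. These are formulas in disjunctive normal form (DNF) whose invariance can be verified by comparing two atomic propositions at a time. Their main theorem states that, if $\msrc$ cannot reach $\mtgt$, then one can compute in polynomial time a locally closed bi-separator with at most $2|T|+1$ clauses, each with at most $2|T|+1$ atomic propositions, and that such formulas are recognizable in NC. They give no lower bound on the size, and they propose minimal explanations as a research direction. When source and target are polyhedra, their certificates refer to another net, which contains gadgets of~\cite{BH17} encoding the two sets. We are not aware of later improvements of these results.

Minimal separating formulas are usually hard to find. It is NP-complete to decide whether two hyperplanes can separate two finite sets of points~\cite{Meg88}, and interpolants of linear arithmetic are simplified heuristically~\cite{SPDA14,ABKS15}. We show that, for continuous Petri nets, the number of clauses can be minimized exactly.

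First, we compute in polynomial time a locally closed bi-separator whose number $n$ of clauses is minimum for the given instance (Theorem~\ref{thm:bisep}). Each clause has at most $n+2$ atomic propositions. Second, we determine the worst case. Let
\[
\nu(p,q)=\min\left(\left\lfloor\frac{2p+4}{3}\right\rfloor,\left\lfloor\frac{2q+8}{5}\right\rfloor\right).
\]
We prove that $n\le\nu(|P|,|T|)$ (Theorem~\ref{thm:upper}). This cannot be lowered for any $|P|\geq 1$ and $|T|\geq 0$, even if arbitrary bi-separators in DNF are allowed, and the total of $O(n^2)$ atomic propositions is optimal in the worst case (Theorem~\ref{thm:lower}).

Third, we handle polyhedral source and target sets without changing the net. We compute a separator that has the fewest clauses among \emph{all} separators in DNF. Its number of distinct atomic propositions is within a constant factor of that of every quantifier-free separator (Theorem~\ref{thm:sep}). We also obtain a locally closed bi-separator for the two sets. All our certificates can be checked in $\mathrm{TC}^0\subseteq\mathrm{NC}^1$ (Theorem~\ref{thm:check}).

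Our building blocks are those of~\cite{FH15,BE24}: transitions are repeatedly eliminated by siphons, monotone linear functions and traps, and the eliminations are recorded in nested clauses. We arrange them so that each round is a step of \emph{facial reduction}, a technique from convex optimization~\cite{BW81}. The main new ingredient is a proof that every separator needs one clause per round. The optimality of a greedy procedure has a precedent in the synthesis of lexicographic ranking functions~\cite{ADFG10,BG14}. There it is relative to other lexicographic functions, whereas our lower bound for separators holds for all unions of polyhedra.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:ladders} describes the shape of our certificates. Sections~\ref{sec:sep} and~\ref{sec:bisep} construct minimal separators and bi-separators. Section~\ref{sec:worst} determines the worst-case size, and Section~\ref{sec:check} deals with set-to-set certificates and the cost of checking.

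\section{Preliminaries}\label{sec:prelim}

\paragraph{Petri nets.}
A \emph{Petri net} $\pn$ has finite sets $P$ of places and $T$ of transitions, and matrices $F_-,F_+\in\mathbb N^{P\times T}$. Let $F=F_+-F_-$, and let $\Delta_t$ be the column of $F$ for $t$. Unit vectors are written $e_p$ and $e_t$. A \emph{marking} is a vector $m\in\Rpos^P$. We write $\supp(m)$ for the set of its positive coordinates and $m(Q)=\sum_{p\in Q}m(p)$, and likewise for other vectors. For $X\subseteq T$, we view $\Rpos^X$ as a subset of $\Rpos^T$.

If $\alpha>0$ and $m\ge\alpha F_-e_t$, then $t$ can \emph{fire} at $m$ with coefficient $\alpha$, leading to $m+\alpha\Delta_t$. We say that $m$ reaches $m'$ \emph{along} $\sigma\in T^*$ if firing the letters of $\sigma$ in order, with some positive coefficients, leads from $m$ to $m'$. We then write $m\to^*m'$. For every $\lambda>0$ and marking $c$,
\begin{equation}\label{eq:scale}
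\text{if $m$ reaches $m'$ along $\sigma$, then $\lambda m+c$ reaches $\lambda m'+c$ along $\sigma$.}
\end{equation}
The net $\pn_U$ keeps only the transitions of $U\subseteq T$, and the \emph{transpose} $\pn^\top$ exchanges $F_-$ and $F_+$. Let $\Post_U(A)$ be the set of markings reachable from $A$ in $\pn_U$, let $\Post(A)=\Post_T(A)$, and let $\Pre(B)$ be the set of markings that can reach $B$. By~\eqref{eq:scale}, these operators preserve convexity. We write $A\not\to^*B$ if $\Post(A)\cap B=\emptyset$.

\begin{thm}[\cite{FH15}]\label{thm:FH}
A marking $m$ reaches $m'$ along a word whose set of letters is $W$ iff (1)~$m'=m+Fx$ for some $x\ge0$ with support $W$; (2)~some word with set of letters $W$ can be fired from $m$ in $\pn$; and (3)~some such word can be fired from $m'$ in $\pn^\top$.
\end{thm}

Let $\pre Q$ and $Q^\bullet$ be the sets of transitions that respectively produce in and consume from $Q\subseteq P$. These transitions are \emph{adjacent} to $Q$. A \emph{siphon} of $\pn_U$ is a set $Q$ with $U\cap\pre Q\subseteq Q^\bullet$. A \emph{trap} of $\pn_U$ is a set $R$ with $U\cap R^\bullet\subseteq\pre R$, that is, a siphon of the transpose. An empty siphon never becomes marked. Siphons are closed under union, and the largest one inside a given set is computable in polynomial time. Moreover, if $Q$ is a siphon of $\pn_U$ and $Q'$ is a siphon of $\pn_{U\setminus Q^\bullet}$, then $Q\cup Q'$ is a siphon of $\pn_U$. The transposed statements hold for traps.

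\paragraph{Linear arithmetic and polyhedra.}
An \emph{atom} (atomic proposition) is an inequality $g(m)\ge0$ or $g(m)>0$ with $g$ affine. It is \emph{homogeneous} if $g(0)=0$. A \emph{clause} is a conjunction of atoms, and a \emph{polyhedron} is the set of markings that satisfy a clause. We identify formulas with their sets of solutions. Numbers in the input of an algorithm are rational and written in binary. For $f(m)=ym+c$, we write $f[t]=y\Delta_t$.

The closure $\cl C$ of a nonempty polyhedron $C$ is obtained by relaxing its strict atoms, and
\begin{equation}\label{eq:segment}
\text{if $c\in C$, $d\in\cl C$ and $0<\theta\le1$, then $(1-\theta)d+\theta c\in C$.}
\end{equation}
We write $\ri K$ for the relative interior of a convex set $K$. We use linear programming duality, and Motzkin's theorem in the following form~\cite{Sch86}. A finite system of atoms has no real solution iff some nonnegative combination of their functions is a constant that is either negative, or zero with a strict atom having positive weight. We call the weights \emph{Motzkin multipliers}. They are computable in polynomial time.

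\subsection{Separators and bi-separators}

A \emph{separator} for two sets of markings $(A,B)$ is a formula that contains $A$, is disjoint from $B$, and is preserved by all firings. It thus contains $\Post(A)$ and is disjoint from $\Pre(B)$.

For atoms $\psi,\psi'$, write $\psi\leadsto_t\psi'$ if every firing of $t$ from a marking satisfying $\psi$ leads to a marking satisfying $\psi'$. For clauses, write $C\leadsto_tC'$ if for every atom $\psi'$ of $C'$ there is an atom $\psi$ of $C$ with $\psi\leadsto_t\psi'$. A formula in DNF is \emph{forward closed} if, for each of its clauses $C$ and each $t\in T$, it has a clause $C'$ with $C\leadsto_tC'$. Such a formula is preserved by all firings.

Let $\dn$ be the disjoint union of $\pn^\top$, the \emph{left copy}, and $\pn$, the \emph{right copy}. Its markings are pairs $(m,m')$. The definitions of~\cite{BE24} can be phrased as follows.

\begin{defi}
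A \emph{bi-separator} for $(A,B)$ is a separator in $\dn$ for the sets $\{(m,m):m\in A\cup B\}$ and $A\times B$. It is \emph{locally closed} if it is forward closed in $\dn$ and all its atoms are homogeneous.
\end{defi}

When $A=\{\msrc\}$ and $B=\{\mtgt\}$, we put
\[
u=(\msrc,\msrc),\qquad v=(\mtgt,\mtgt),\qquad z=(\msrc,\mtgt).
\]
A bi-separator for $(\msrc,\mtgt)$ is then a separator for $(\{u,v\},\{z\})$ in $\dn$.

\section{Ladders as certificates}\label{sec:ladders}

We first show that a siphon, a linear function and a trap, applied in this order, can share a single clause.

\begin{defi}
A \emph{ladder} of length $k$ is a sequence of \emph{rungs} $(Q_i,f_i,R_i)$, $1\le i\le k$, such that, starting from $U_0=T$:
\begin{itemize}
\item $Q_i$ is a siphon of $\pn_{U_{i-1}}$, and we put $X_i=U_{i-1}\setminus Q_i^\bullet$;
\item $f_i$ is affine with $f_i[t]\ge0$ for all $t\in X_i$, and we put $Y_i=\{t\in X_i:f_i[t]=0\}$;
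\item $R_i$ is a trap of $\pn_{Y_i}$, and we put $U_i=Y_i\setminus\pre R_i$.
\end{itemize}
Let $h_i(m)=f_i(m)+m(R_i)$. The \emph{formula} of the ladder is $\varphi_1\lor\dots\lor\varphi_k$, where
\[
\varphi_i=\big[\,m(Q_1\cup\dots\cup Q_i)\le0\ \land\ f_1(m)\ge0\land\dots\land f_i(m)\ge0\ \land\ h_i(m)>0\,\big].
\]
A ladder may be declared \emph{capped}, in which case the atom $h_k(m)>0$ is omitted from $\varphi_k$.
\end{defi}

The formula has at most $k+2$ atoms per clause, and at most $3k$ distinct atoms.

\begin{prop}\label{prop:ladder}
The formula of a ladder is forward closed.
\end{prop}

\begin{proof}
Consider $\varphi_i$ and $t\in T$. If $t\in U_i$, then $t$ changes none of the functions occurring in $\varphi_i$, so $\varphi_i\leadsto_t\varphi_i$. Otherwise, $t\in U_{j-1}\setminus U_j$ for some $j\le i$. If $t\in Q_j^\bullet$, then the first atom of $\varphi_i$ disables $t$, and $\varphi_i\leadsto_t\varphi_i$ holds vacuously.

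In the remaining case $t\in X_j\setminus U_j$, and we claim $\varphi_i\leadsto_t\varphi_j$. The transition $t$ is not adjacent to $Q_1\cup\dots\cup Q_j$ and does not decrease $f_1,\dots,f_j$. This takes care of the non-strict atoms of $\varphi_j$. Finally, $f_j[t]>0$ or $t\in\pre R_j$, and either gives $(f_j\ge0)\leadsto_t(h_j>0)$.
\end{proof}

\begin{exa}
The running example of~\cite{BE24} has transitions $p_1\to p_2$, $2p_1+p_4\to p_3+p_4$, $2p_1+p_2\to p_1+p_3$ and $p_3\to p_4$, with $\msrc=2e_{p_1}$ and $\mtgt=e_{p_3}$. The bi-separator given there has four clauses. The set $Z=\{p_1,p_2,p_4\}$ is a trap of the right copy and a siphon of the left copy. So $(\emptyset,0,Z_{\mathrm{right}}),(Z_{\mathrm{left}},0,\emptyset)$ is a ladder of $\dn$. Capping it yields, up to trivial atoms, the locally closed bi-separator $m'(Z)>0\lor m(Z)\le0$.
\end{exa}

\section{Constructing minimal separators}\label{sec:sep}

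The goal of this section is the following theorem.

\begin{thm}\label{thm:sep}
Given $\pn$ and polyhedra $A,B$ with $A\not\to^*B$, one can compute in polynomial time a ladder, of some length $k\le|P|+1$, such that:
\begin{enumerate}
\item its formula is a separator for $(A,B)$, and is homogeneous if the atoms of $A$ are;
\item every separator for $(A,B)$ in DNF has at least $k$ clauses;
\item every quantifier-free separator for $(A,B)$ has at least $k-1$ distinct atoms.
\end{enumerate}
\end{thm}

\subsection{The closure of a reachability set}

The next two lemmas adapt the arguments behind Theorem~\ref{thm:FH}. We include proofs because we need to control the words that are fired.

\begin{lem}\label{lem:sat}
Let $Q$ be the largest siphon of $\pn_U$ that is empty at a marking $a$. Then $a$ reaches a marking with support $P\setminus Q$ along a word that lists $U\setminus Q^\bullet$ without repetition.
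\end{lem}

\begin{proof}
As long as possible, fire a new transition of $U$, with a coefficient too small to empty any place. Let $Z$ be the set of places that are empty at the end. A transition of $U\cap\pre Z$ has not been fired, so it is disabled and belongs to $Z^\bullet$. Thus $Z$ is a siphon empty at $a$, and $Z\subseteq Q$. As $Q$ stays empty, $Z=Q$. The fired transitions are exactly those of $U\setminus Q^\bullet$.
\end{proof}

\begin{lem}\label{lem:closure}
Let $A$ be a nonempty polyhedron, let $Q$ be the largest siphon of $\pn_U$ that is empty on all of $A$, and let $X=U\setminus Q^\bullet$. Put
\[
K=\{a+Fx:a\in\cl A,\ x\in\Rpos^X\}\cap\Rpos^P.
\]
There are $m^*\in K$ and $\sigma\in X^*$ with the following property. For all $m\in K$ and $\theta\in(0,1)$, some marking of $A$ reaches $(1-\theta)m+\theta m^*$ along $\sigma^n$ for all sufficiently large $n$. Moreover, $\ri K\subseteq\Post_U(A)\subseteq K$, and $K$ is the closure of $\Post_U(A)$.
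\end{lem}

\begin{proof}
By convexity, some $a^*\in A$ has the largest support in $A$. Lemma~\ref{lem:sat} gives a word $\sigma$ along which $a^*$ reaches $m^*=a^*+Fx^*$, with $\supp(m^*)=P\setminus Q$ and $\supp(x^*)=X$.

Let $m=a+Fx\in K$. The marking $(1-\theta)a+\theta a^*$ lies in $A$ by~\eqref{eq:segment}. By~\eqref{eq:scale}, it reaches $m_0=(1-\theta)a+\frac\theta2a^*+\frac\theta2m^*$ along $\sigma$. The desired marking is $m_1=m_0+Fx'$, where $x'=(1-\theta)x+\frac\theta2x^*$ has support $X$. Every point of the segment $[m_0,m_1]$ is at least $\frac\theta2m^*$, and the transitions of $X$ consume only from $\supp(m^*)$. Hence, for all large $n$, we can go from $m_0$ to $m_1$ by firing $\sigma$ $n$ times with coefficients $x'/n$.

Every point of $\ri K$ has the form $(1-\theta)m+\theta m^*$, so $\ri K\subseteq\Post_U(A)$. As $Q$ stays empty, $\Post_U(A)\subseteq K$. Finally, $K$ is a closed polyhedron, and so is the closure of $\ri K$.
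\end{proof}

\subsection{The algorithm}\label{ssec:alg}

Let $\mathcal G$ consist of the functions in the atoms of $A$ and the coordinate functions $m\mapsto m(p)$. Start with $A_0=A$ and $U_0=T$. Round $i=1,2,\dots$ is executed as long as $A_{i-1}\ne\emptyset$, and proceeds as follows.

\begin{enumerate}
\item Let $Q_i$, $X_i$ and $K_i$ be given by Lemma~\ref{lem:closure} for $A_{i-1}$ and $U_{i-1}$. The set $K_i$ is only used in the analysis. Consider the system
\begin{equation}\label{eq:system}
b=a+Fx,\qquad a\in\cl{A_{i-1}},\quad x\in\Rpos^{X_i},\quad b\in B.
\end{equation}

\item If \eqref{eq:system} has no solution, choose $f_i$ with $f_i\ge0$ on $\cl{A_{i-1}}$, $f_i[t]\ge0$ for $t\in X_i$, and $f_i<0$ on $B$. Set $R_i=\emptyset$ and $A_i=\emptyset$, and cap the ladder.

\item Otherwise, choose a solution $(a_i,x_i,b_i)$ at which as many as possible of the quantities $g(a)$, $x(t)$ and $b(p)$ are positive, where $g\in\mathcal G$, $t\in X_i$ and $p\in P$. By convexity, those that vanish at this solution vanish at all solutions. Let $G_i$ be the sum of the $g\in\mathcal G$ with $g(a_i)=0$. Let $Y_i=\supp(x_i)$, and let $R_i$ be the largest trap of $\pn_{Y_i}$ that is empty at $b_i$. Choose $f_i$ such that
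\begin{equation}\label{eq:dual}
\begin{gathered}
f_i\ge G_i\text{ on }\cl{A_{i-1}},\qquad h_i\le0\text{ on }B,\\
f_i[t]>0\text{ for }t\in X_i\setminus Y_i,\qquad f_i[t]=0\text{ for }t\in Y_i.
\end{gathered}
\end{equation}
Set $A_i=\{m\in A_{i-1}:G_i(m)+m(R_i)=0\}$ and $U_i=Y_i\setminus\pre R_i$.
\end{enumerate}

\begin{lem}\label{lem:round}
The function $f_i$ exists, and each round takes time polynomial in the size of the original input. If the atoms of $A$ are homogeneous, then we can take $f_i(0)=0$.
\end{lem}

\begin{proof}
In Step~2, Motzkin's theorem yields an identity
\[
\alpha(a)+\xi x+\beta(b)+y(b-a-Fx)=-\kappa\le0.
\]
Here $\xi\ge0$, the affine function $\alpha$ is nonnegative on $\cl{A_{i-1}}$, and $\beta+\kappa>0$ on $B$, since all strict atoms come from $B$. Comparing coefficients shows that $\alpha$ has linear part $y$, that $y\Delta_t=\xi(t)$ on $X_i$, and that $\alpha=-\beta-\kappa$. Take $f_i=\alpha$.

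In Step~3, the function $G_i(a)+x(X_i\setminus Y_i)+b(R_i)$ vanishes on all solutions of~\eqref{eq:system}. By~\eqref{eq:segment}, this remains true with $\cl B$ in place of $B$. Linear programming duality gives a multiplier $y$ for the equation such that
\[
G_i(a)+x(X_i\setminus Y_i)+b(R_i)+y(b-a-Fx)\le0\quad\text{on }\cl{A_{i-1}}\times\Rpos^{X_i}\times\cl B.
\]
Hence $y\Delta_t\ge1$ on $X_i\setminus Y_i$, and $y\Delta_t\ge0$ on $Y_i$. Also, $c=\max\{G_i(a)-ya:a\in\cl{A_{i-1}}\}$ is finite, and $f_i(m)=ym+c$ satisfies the first line of~\eqref{eq:dual}. From $0\le f_i(a_i)\le f_i(b_i)\le0$ we get $f_i[t]=0$ on $Y_i$.

Each $A_{i-1}$ is obtained from $A$ by setting some functions of $\mathcal G$ to zero. So the sizes of all these linear programs are polynomial in the original input. To find $(a_i,x_i,b_i)$, test each quantity for positivity and average the solutions found.

In the homogeneous case, $\cl{A_{i-1}}$ is a cone and $G_i$ is linear. Then $f_i(0)\ge0$, and $f_i-f_i(0)$ satisfies the same requirements as $f_i$.
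\end{proof}

By Lemma~\ref{lem:closure}, we have $K_1\supseteq K_2\supseteq\cdots$ and $\ri K_i\subseteq\Post(A)$. The next lemma is the key to minimality. It says that $K_{i+1}$ lies in the smallest face of $K_i$ that contains a certain marking of $\Pre(B)$.

\begin{lem}\label{lem:face}
If round $i+1$ is executed, then there is $d_i\in K_i\cap\Pre(B)$ such that, for every $m\in K_{i+1}$, we have $d_i+\varepsilon(d_i-m)\in K_i$ for some $\varepsilon>0$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:sat} to $b_i$ in the transpose of $\pn_{Y_i}$. We obtain a marking $b'=b_i-Fx'$ with $b'\to^*b_i$, $\supp(b')=P\setminus R_i$ and $x'\in\Rpos^{Y_i}$. Choose $\eta\in(0,1)$ such that $\tilde x=x_i-\eta x'$ is positive on $Y_i$, and let
\[
d_i=(1-\eta)b_i+\eta b'=a_i+F\tilde x.
\]
Then $d_i\in K_i$, $\supp(d_i)=P\setminus R_i$, and $d_i\to^*b_i$ by~\eqref{eq:scale}.

Let $m=a+Fx\in K_{i+1}$, with $a\in\cl{A_i}$ and $x\in\Rpos^{U_i}$. We have $m(R_i)=0$, because $a(R_i)=0$ and no transition of $U_i$ is adjacent to $R_i$. Moreover, every $g\in\mathcal G$ that vanishes at $a_i$ vanishes at $a$. So, for small $\varepsilon>0$,
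\[
a_i+\varepsilon(a_i-a)\in\cl{A_{i-1}},\qquad\tilde x+\varepsilon(\tilde x-x)\in\Rpos^{Y_i},\qquad d_i+\varepsilon(d_i-m)\ge0.
\]
Together, these give $d_i+\varepsilon(d_i-m)\in K_i$.
\end{proof}

\subsection{Correctness and minimality}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Suppose that $\dim K_{i+1}=\dim K_i$. Then some $m\in K_{i+1}$ lies in $\ri K_i$. By Lemma~\ref{lem:face}, $d_i$ is a convex combination of $m$, with positive weight, and a point of $K_i$. So $d_i\in\ri K_i\subseteq\Post(A)$, contradicting $A\not\to^*B$. Thus the dimension drops in each round, and the algorithm stops after $k\le|P|+1$ rounds with $A_k=\emptyset$. By Lemma~\ref{lem:round}, it outputs a ladder in polynomial time.

\smallskip
(1) The conditions on the $f_i$ give $A_{i-1}\setminus A_i\subseteq\varphi_i$ and $\varphi_i\cap B=\emptyset$. By Proposition~\ref{prop:ladder}, the formula is a separator. Homogeneity follows from Lemma~\ref{lem:round}.

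\smallskip
(2) Assume $k\ge1$, and let $C_1,\dots,C_n$ be the nonempty clauses of a separator. We choose for each $j$ an affine function $s_j$ with
\[
s_j>0\text{ on }C_j,\qquad s_j=0\text{ on }\cl{C_j}\cap\Pre(B).
\]
If $\cl{C_j}\cap\Pre(B)$ is empty, take $s_j=1$. Otherwise, the function of some strict atom of $C_j$ will do. Indeed, if each of these functions were positive somewhere on this convex set, then averaging would give a point of $C_j\cap\Pre(B)$.

We construct functions $\rho_1,\dots,\rho_k$ in the linear span of $s_1,\dots,s_n$, such that $\rho_i$ is not identically zero on $K_i$, and vanishes on $K_{i+1}$ if $i<k$. As the $K_i$ are nested, such functions are linearly independent, and so $n\ge k$.

For $\rho_k$, take $s_j$ for a clause $C_j$ that meets $\ri K_k$. Now let $i<k$. Let $J=\{j:d_i\in\cl{C_j}\}$, and consider the affine map $E(m)=(s_j(m))_{j\in J}$. We have $E(d_i)=0$.

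Let $m\in\ri K_i$. For small $\varepsilon>0$, the point $d_i+\varepsilon(m-d_i)$ lies in $\ri K_i\subseteq\Post(A)$, and hence in some $C_j$ with $j\in J$. The value of $s_j$ at this point is $\varepsilon s_j(m)$, so $E(m)\ne0$. Thus $0$ belongs to $E(K_i)$, but not to $E(\ri K_i)=\ri E(K_i)$. By the supporting hyperplane theorem, some linear form $\lambda$ is nonnegative and not identically zero on $E(K_i)$ (see~\cite[Theorems~6.6 and~11.6]{Roc70}).

Let $\rho_i=\lambda\circ E$. For $m\in K_{i+1}$ we have $\rho_i(m)\ge0$, while Lemma~\ref{lem:face} gives $-\varepsilon\rho_i(m)\ge0$ for some $\varepsilon>0$. So $\rho_i$ vanishes on $K_{i+1}$, as required.

\smallskip
(3) Put a separator with $r$ distinct atoms in DNF. The functions $s_j$ then lie in the span of the constant $1$ and the functions of these $r$ atoms. The argument for (2) gives $k\le r+1$.
\end{proof}

\section{Constructing minimal locally closed bi-separators}\label{sec:bisep}

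Theorem~\ref{thm:sep} does not apply directly to bi-separators, since the set $\{u,v\}$ is not convex. A bi-separator may treat $u$ and $v$ together in some clauses and separately in others. We show that it is optimal to treat them together for some number of rounds, and separately from then on.

\begin{thm}\label{thm:bisep}
If $\msrc\not\to^*\mtgt$, then one can compute in polynomial time a locally closed bi-separator for $(\msrc,\mtgt)$ whose number $n$ of clauses is minimum among all locally closed bi-separators. Each of its clauses has at most $n+2$ atoms.
\end{thm}

We first show that, in a forward closed formula, a round of the algorithm can be charged to one clause.

\begin{lem}\label{lem:cover}
Consider a run of the algorithm on $(A,B)$ with $k$ rounds, and put $K_{k+1}=\emptyset$. Let $\varphi$ be forward closed and disjoint from $B$. Suppose that a clause $C$ of $\varphi$ meets $K_i$ and satisfies $A_{i-1}\subseteq\cl C$. Then some clause $C'$ of $\varphi$ meets $K_i$, misses $K_{i+1}$, and satisfies $K_i\subseteq\cl{C'}$.
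\end{lem}

\begin{proof}
Let $c\in C\cap K_i$, and let $m^*$ and $\sigma$ be given by Lemma~\ref{lem:closure} for round $i$. By forward closedness, for every $n$ there is a clause that contains all markings reachable from $C$ along $\sigma^n$. Let $C'$ be a clause that does so for infinitely many $n$.

Let $m\in K_i$ and $\theta\in(0,1)$. Some $a\in A_{i-1}$ reaches $m_\theta=(1-\theta)m+\theta m^*$ along $\sigma^n$ for all large $n$. By~\eqref{eq:segment}, we have $(1-\theta)a+\theta c\in C$. By~\eqref{eq:scale}, it follows that $(1-\theta)m_\theta+\theta c\in C'$. This point lies in $K_i$, and tends to $m$ as $\theta\to0$. So $C'$ meets $K_i$, and $K_i\subseteq\cl{C'}$.

If $C'$ contained a point of $K_{i+1}$, then Lemma~\ref{lem:face} and~\eqref{eq:segment} would give $d_i\in C'$. This is impossible, since $d_i\in\Pre(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bisep}]
\emph{Construction.} The set
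\[
I=\{\alpha u+\beta v:\alpha,\beta\ge0,\ \alpha+\beta>0\}
\]
and the sets $\R_{>0}u$ and $\R_{>0}v$ are cones with at most two generators, possibly without the origin. So they are described by homogeneous clauses computable in polynomial time. In $\dn$, a pair $(m,m)$ reaches $z$ only if $\msrc\to^*m\to^*\mtgt$. Hence $I\not\to^*\{z\}$.

Run the algorithm on $(I,\{z\})$ in $\dn$. We call this the \emph{main run}, and use $k$, $A_j$, $U_j$, $K_j$ for its data. Let $0\le j\le k$ and $w\in\{u,v\}$. If $w\in A_j$, perform a \emph{side run} on $(\R_{>0}w,\{z\})$ in $\dn_{U_j}$, and let $k_j^w$ be its number of rounds. If $w\notin A_j$, put $k_j^w=0$.

The first $j$ rungs of the main run, followed by those of the side run if there is one, form a ladder of $\dn$. We cap it if its last rung was produced by Step~2. Its formula is homogeneous and forward closed. It excludes $z$, since each of its clauses implies a clause produced by one of the two runs. It also contains $w$. Indeed, if $w\notin A_j$, then $w$ satisfies one of the first $j$ clauses. If $w\in A_j$, then $w$ satisfies the non-strict atoms of the first $j$ rungs and a clause of the side run.

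The ladders for $u$ and $v$ have their first $j$ clauses in common. So the disjunction of their formulas is a locally closed bi-separator with at most
\[
n_j=j+k_j^u+k_j^v
\]
clauses, each with at most $n_j+2$ atoms. We output it for an index $j$ that minimizes $n_j$. This takes polynomial time.

\smallskip
\emph{Minimality.} Let $\varphi$ be any locally closed bi-separator. Call a clause $C$ \emph{shared} if $u,v\in\cl C$. By homogeneity, a shared clause satisfies $I\subseteq\cl C$. Let $j\in\{0,\dots,k\}$ be least such that no shared clause meets $K_{j+1}$. We show that $\varphi$ has at least $n_j$ clauses.

For $1\le i\le j$, some shared clause meets $K_i$. By Lemma~\ref{lem:cover}, some clause meets $K_i$ and misses $K_{i+1}$. This gives $j$ distinct clauses, all of which miss $K_{j+1}$.

Now let $w\in\{u,v\}\cap A_j$, and write $A_i^w$ and $K_i^w$ for the data of the side run. For $1\le i\le k_j^w$, the set $A_{i-1}^w$ is a nonempty subset of $\R_{>0}w$ defined by homogeneous atoms, so it equals $\R_{>0}w$. Also $\R_{>0}w\subseteq A_j$, and so $w\in K_i^w\subseteq K_{j+1}$ by Lemma~\ref{lem:closure}. Some clause of $\varphi$ contains $w$, and hence $\R_{>0}w$. Apply Lemma~\ref{lem:cover} in $\dn_{U_j}$ to this clause and each round of the side run. We obtain $k_j^w$ distinct clauses, each of which meets $K_{j+1}$ and has $w$ in its closure.

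These clauses differ from the first $j$, which miss $K_{j+1}$. A clause obtained for both $u$ and $v$ would be shared and would meet $K_{j+1}$, contrary to the choice of $j$. So $\varphi$ has at least $j+k_j^u+k_j^v$ clauses.
\end{proof}

\section{The worst-case size of bi-separators}\label{sec:worst}

\subsection{Upper bound}

\begin{thm}\label{thm:upper}
If $\msrc\not\to^*\mtgt$, then the bi-separator of Theorem~\ref{thm:bisep} has at most $\nu(|P|,|T|)$ clauses.
\end{thm}

By minimality, it suffices to show that some locally closed bi-separator is this small. We first bound the number of elimination steps that are needed, and then pack these steps into rungs.

Let $\delta=\mtgt-\msrc\ne0$. A \emph{step} for $W\subseteq T$ has one of three types:
\begin{itemize}
\item[$\tS$:] a siphon $Z$ of $\pn_W$ with $\msrc(Z)=0$. It \emph{deletes} the transitions adjacent to $Z$, and is \emph{final} if $\mtgt(Z)>0$.
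\item[$\tL$:] a vector $y$ with $y\Delta_t\ge0$ on $W$ and $y\delta\le0$. It deletes the transitions with $y\Delta_t>0$, and is final if $y\delta<0$.
\item[$\tR$:] a trap $Z$ of $\pn_W$ with $\mtgt(Z)=0$. It deletes the transitions adjacent to $Z$, and is final if $\msrc(Z)>0$.
\end{itemize}
A \emph{refutation} is a sequence of steps, each for the set of transitions not yet deleted, in which exactly the last step is final. The dual form of Theorem~\ref{thm:FH}, proved in~\cite[Section~3]{BE24}, states that if $\msrc$ does not reach $\mtgt$ along a word with set of letters $W$, then some step for $W$ is final or deletes a transition. For $W=\emptyset$, the step $y=-\delta$ is final. So refutations exist.

Call a set of places \emph{neutral} if it is a siphon and a trap, and is empty at $\msrc$ and $\mtgt$. We may assume that
\begin{equation}\label{eq:neutral}
\text{no neutral set of $\pn$ is adjacent to a transition.}
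\end{equation}
Indeed, remove the transitions adjacent to the largest neutral set $Z_0$. If $Z$ is neutral in the remaining net, then $Z\cup Z_0$ is neutral in $\pn$, so $Z\subseteq Z_0$. Hence the remaining net satisfies~\eqref{eq:neutral}. A locally closed bi-separator for it becomes one for $\pn$ if we add the atom $m(Z_0)+m'(Z_0)\le0$ to each clause, because this atom disables the removed transitions in both copies.

For a word $\omega$ over $\{\tS,\tL,\tR\}$, let $|\omega|$ be its length. Let $\|\omega\|$ be its \emph{weight}, where $\tL$ weighs $1$, and $\tS$ and $\tR$ weigh $2$.

\begin{lem}\label{lem:refutation}
Under~\eqref{eq:neutral}, there is a refutation in which consecutive steps have different types, and the word $\omega$ of types of the non-final steps satisfies $|\omega|\le|P|-1$ and $\|\omega\|\le|T|$. If its final step is not of type $\tL$, then $\|\omega\|\le|T|-1$.
\end{lem}

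\begin{proof}
In a shortest refutation, every non-final step deletes a transition. Consecutive steps have different types, since two siphons or two traps can be replaced by their union, and two vectors $y,y'$ by $My+y'$ with $M$ large.

Call a non-final step $Z$ for $W$ \emph{idle} if $\Delta_t(p)=0$ for all $t\in W$ and $p\in Z$. Then $Z$ is neutral in $\pn_W$, and may be given either of the types $\tS$ and $\tR$. So it cannot follow a step of these types. By~\eqref{eq:neutral}, it cannot come first. Thus:
\begin{equation}\label{eq:idle}
\text{in every shortest refutation, each idle step directly follows an $\tL$-step.}
\end{equation}

Fix a shortest refutation with as many $\tL$-steps as possible. Let $V(W)$ be the span of $\delta$ and the $\Delta_t$ with $t\in W$. We follow $\dim V(W)$ along the non-final steps.

\begin{itemize}
\item \emph{An $\tL$-step lowers the dimension.} The form $y$ vanishes on the new space, but not on the old one.

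\item \emph{A non-idle step $Z$ lowers the dimension and deletes at least two transitions.} Take $p\in Z$ and $t\in W$ with $\Delta_t(p)\ne0$. The coordinate $p$ vanishes on the new space, but not on the old one. If $t$ were the only deleted transition, we could replace the step by the $\tL$-step $e_p$ or $-e_p$.

\item \emph{The $\tL$-step before an idle step lowers the dimension by at least two, and hence deletes at least two transitions.} Let $y$ lead from $W'$ to $W$, and let $Z$ be the idle step for $W$. Suppose that the dimension drops by one, so that $V(W)=V(W')\cap\ker y$. Each coordinate $p\in Z$ vanishes on $V(W)$, and therefore equals $c_py$ on $V(W')$ for some $c_p\in\R$.

If some $c_p$ is positive, then every transition of $W'\setminus W$ produces in $Z$. So $Z$ is a trap of $\pn_{W'}$, and one step can replace the two. The same holds with a siphon if some $c_p$ is negative. If all $c_p$ are zero, then $Z$ is already an idle step for $W'$, and we can swap the two steps. This gives a shortest refutation that violates~\eqref{eq:idle}.
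\end{itemize}

Group each idle step with its predecessor. Every such pair, and every other non-final step, lowers the dimension by at least its length and deletes at least as many transitions as its weight. The dimension stays between $1$ and $|P|$, so $|\omega|\le|P|-1$ and $\|\omega\|\le|T|$. If the final step is not of type $\tL$, then some transition survives the non-final steps, as otherwise $y=-\delta$ could replace it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take the refutation of Lemma~\ref{lem:refutation}. Let $y_*$ be its first non-final $\tL$-step with $y_*\msrc\ne0$, if there is one, and call it the \emph{pivot}. The form $y_*$ vanishes on $\delta$ and on $\Delta_t$ for all transitions $t$ that survive it. By subtracting multiples of $y_*$ from later steps, we may thus assume that all other non-final $\tL$-steps satisfy $y\msrc=y\mtgt=0$.

We execute the refutation in both copies of $\dn$. In the right copy, the types $\tS,\tL,\tR$ provide a siphon, the function $ym'$ and a trap, respectively. In the left copy, they provide a trap, the function $-ym$ and a siphon. Order the types by $\tS<\tL<\tR$. By taking unions of sets and sums of functions, one rung of $\dn$ can execute an increasing block of steps on the right and a decreasing block on the left. Blocks may be empty. Let $\mu(\xi)$ be the larger of the number of ascents and the number of descents between adjacent letters of a word $\xi$. Then both copies can execute consecutive steps of types $\xi$ within $\mu(\xi)+1$ rungs.

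Let $\xi=\omega\tL$ if the final step has type $\tL$, and $\xi=\omega$ otherwise. If there is no pivot, put $r=1+\mu(\xi)$. If there is one, write $\xi=\xi_1\tL\xi_2$ with the pivot displayed, and put $r=1+\mu(\xi_1\tL)+\mu(\tL\xi_2)$. We can execute $\xi$ in $r$ rungs so that both copies perform the pivot in the same rung, and both perform a final $\tL$-step in rung $r$. To do so, schedule the two factors separately, let the faster copy wait with empty blocks, and merge the last rung of $\xi_1\tL$ with the first rung of $\tL\xi_2$.

The number $r-1$ counts certain pairs of adjacent letters of $\xi$. A letter $\tL$ lies in at most two counted pairs. A letter $\tS$ or $\tR$ lies in at most one: if it has two neighbours, then its two pairs lie in the same factor, and one is an ascent while the other is a descent. Assign to each counted pair its letters $\tS$ and $\tR$, and half of its letter $\tL$ if it has one. No pair is $\tL\tL$, so each pair receives length at least $3/2$ and weight at least $5/2$. Therefore
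\begin{equation}\label{eq:r}
r\le1+\min\big(\tfrac23|\xi|,\ \tfrac25\|\xi\|\big).
\end{equation}

The sets of all non-final steps are empty at $u$, $v$ and $z$. Their functions vanish at these three points too, as the pivot contributes $y_*(m'-m)$. We conclude according to the type of the final step.

\begin{itemize}
\item \emph{Type $\tL$.} The function $f_r=y(m'-m)$ vanishes at $u$ and $v$, and is negative at $z$. Capping the ladder gives a bi-separator with $r$ clauses. By~\eqref{eq:r} and Lemma~\ref{lem:refutation},
\[
r\le1+\min\big(\tfrac23|P|,\ \tfrac25(|T|+1)\big).
\]

\item \emph{Type $\tS$, with set $Z$.} Add $Z_{\mathrm{left}}$ to the trap $R_r$, append the rung $(Z_{\mathrm{right}},0,\emptyset)$, and cap the ladder. Since $\msrc(Z)=0<\mtgt(Z)$, the pair $v$ satisfies $\varphi_r$, the pair $u$ satisfies $\varphi_{r+1}$, and $z$ satisfies no clause. The number of clauses is
\[
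r+1\le2+\min\big(\tfrac23(|P|-1),\ \tfrac25(|T|-1)\big).
\]

\item \emph{Type $\tR$.} Exchange left and right, and $u$ and $v$, in the previous case.
\end{itemize}
In each case, the formula is locally closed by Proposition~\ref{prop:ladder}, and has at most $\nu(|P|,|T|)$ clauses.
\end{proof}

\subsection{Lower bound}

The matching lower bound assumes neither homogeneity nor local closedness.

\begin{thm}\label{thm:lower}
Let $p\ge1$, $q\ge0$ and $n=\nu(p,q)$. There is a Petri net with at most $p$ places and $q$ transitions, and markings $\msrc\not\to^*\mtgt$, such that every bi-separator in DNF has at least $n$ clauses and at least $\lfloor(n-1)/2\rfloor^2$ occurrences of atoms.
\end{thm}

For $\ell\ge0$, consider the net with places $p_0,\dots,p_\ell$ and the following transitions of \emph{level} $i$, for $0\le i\le\ell$. All congruences are modulo $3$, and we write $e_i$ for $e_{p_i}$.
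\[
\begin{array}{lll}
i\equiv0: & t_i\colon p_i+p_{i-1}\to\emptyset\quad(\text{only if }i>0), & t_i'\colon p_i\to2p_i;\\
i\equiv1: & t_i\colon\emptyset\to p_i+p_{i-1}, & t_i'\colon2p_i\to p_i;\\
i\equiv2: & t_i\colon p_{i-1}\to p_i.
\end{array}
\]
Let $\msrc=\sum_{i\equiv2}e_i$ and $\mtgt=\msrc+e_0$. To see that $\msrc\not\to^*\mtgt$, let $i$ be the highest level used by a hypothetical run. If $i\equiv0$, then $p_i$ stays empty and level $i$ cannot fire. If $i\equiv1$, then $p_i$ is marked at the end. If $i\equiv2$, then $p_i$ ends with more than one token.

Define the \emph{height} of a marking $m\ne\msrc$ as the largest $i$ with $m(p_i)\ne\msrc(p_i)$.

\begin{lem}\label{lem:height}
Let $\theta\in(0,1)$ and $c=\msrc+\theta e_0$. For every marking $m$ sufficiently close to $c$, with height $i$:
\begin{enumerate}
\item if $i\equiv1$, or if $i\equiv2$ and $m(p_i)>1$, then $\msrc\to^*m$;
\item if $i\equiv0$, or if $i\equiv2$ and $m(p_i)<1$, then $m\to^*\mtgt$.
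\end{enumerate}
\end{lem}

\begin{proof}
We apply Theorem~\ref{thm:FH} to the set $W$ of transitions of level at most $i$. Let $d=m-\msrc$ in case~(1), and $d=\mtgt-m$ in case~(2). Write $x_j$ and $x_j'$ for the coefficients of $t_j$ and $t_j'$, with $x_0=x_{i+1}=0$. For $j\le i$, the equation $d=Fx$ reads
\[
d(p_j)=\begin{cases}x_{j+1}-x_j+x_j'&\text{if }j\equiv0,\\ x_j-x_{j+1}-x_j'&\text{if }j\equiv1,\\ x_j-x_{j+1}&\text{if }j\equiv2.\end{cases}
\]
Suppose that $\|m-c\|_\infty\le\eta$, with $\eta>0$ small. We solve the equations for $j=i,\dots,1$. If $j\not\equiv2$, put $x_j=x_{j+1}+2\eta$, which makes $x_j'$ positive. If $j\equiv2$, then $x_j=x_{j+1}+d(p_j)$ is positive, because either $x_{j+1}\ge2\eta$, or $j=i$ and $d(p_i)>0$. Finally, $x_0'\ge\min(\theta,1-\theta)-(2\ell+1)\eta>0$. So there is a solution with support $W$.

For the other two conditions, it suffices to mark all of $p_0,\dots,p_i$ using $W$, forward from the initial marking and backward from the final one. The places $p_j$ with $j\equiv2$ are marked at both ends. Forward, the $t_j$ with $j\equiv1$ mark all remaining places, except $p_i$ if $i\equiv0$. In that case the initial marking is $m$, which marks $p_i$. Backward, $p_0$ is already marked, and small firings of the $t_j$ with $j\not\equiv1$ mark all remaining places, except $p_i$ if $i\equiv1$. In that case the final marking is $m$, which marks $p_i$.
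\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $n=1$, take one place and no transition. For $n=2j+2$, take $\ell=3j$, which gives $3j+1$ places and $5j+1$ transitions. For $n=2j+1\ge3$, take $\ell=3j-1$, which gives $3j$ places and $5j-1$ transitions. By the definition of $\nu$, these numbers are at most $p$ and $q$. In both cases, exactly $n-1$ levels satisfy $i\not\equiv1$.

Consider a bi-separator in DNF, and let $C_*$ be a clause containing $u$. We have $z\notin\cl{C_*}$. Otherwise, $C_*$ would contain $(u+z)/2$ by~\eqref{eq:segment}, and this pair reaches $z$ by firing $t_0'$ in the right copy. So we can fix $\theta$, and a relatively open set $O$ of markings around $c$ on which Lemma~\ref{lem:height} applies, such that $C_*$ misses $O\times\{\mtgt\}$.

The \emph{slice} of a clause $C$ is the polyhedron $\{m:(m,\mtgt)\in C\}$. The slices cover $\Pre(\mtgt)$ and miss $\Post(\msrc)$. Let $H_i$ be the set of markings that agree with $\msrc$ on $p_{i+1},\dots,p_\ell$. For each level $i\not\equiv1$, we find a clause $C_i$ whose slice meets $O\cap H_i$, and misses $H_{i-1}$ if $i>0$.

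For $i=0$, take a clause whose slice contains $c$. For $i>0$, let $b=c+\eta e_{i-1}\in O$ with $\eta>0$. By Lemma~\ref{lem:height}, all markings of $H_{i-1}$ near $b$ lie in $\Post(\msrc)$. By the same lemma, for small $\varepsilon>0$, the set $\Pre(\mtgt)$ contains $b+\varepsilon e_i$ if $i\equiv0$, and $b-\varepsilon e_i$ if $i\equiv2$. Let $C_i$ be a clause whose slice contains these markings for arbitrarily small $\varepsilon$. Then $b$ is in the closure of this slice. If the slice met $H_{i-1}$, then by~\eqref{eq:segment} it would contain markings of $H_{i-1}$ arbitrarily close to $b$, which is impossible.

The clauses $C_i$ are pairwise distinct and differ from $C_*$. So there are at least $n$ clauses.

Finally, $C_i$ has at least as many atoms as there are levels $l>i$ with $l\equiv2$. Otherwise, some nonzero vector $d$ supported on the corresponding places is annihilated by the linear parts of all atoms of the slice. Choose its sign so that its highest nonzero entry is positive, and take $m\in O\cap H_i$ in the slice. For small $\varepsilon>0$, the marking $m+\varepsilon d$ lies in the slice, and also in $\Post(\msrc)$ by Lemma~\ref{lem:height}, a contradiction. The level $l=3a+2$ is counted for $2a+1$ clauses $C_i$. So the number of occurrences of atoms is at least $\sum_{a=0}^{j-1}(2a+1)=j^2=\lfloor(n-1)/2\rfloor^2$.
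\end{proof}

\section{Certifying set-to-set unreachability in $\mathrm{TC}^0$}\label{sec:check}

Deciding whether an arbitrary formula is a locally closed bi-separator for two polyhedra is coNP-hard~\cite[Section~7]{BE24}. The difficulty lies in checking that a disjunction covers a polyhedron. For a ladder, this check splits into linearly many convex ones, so the net need not be altered.

\begin{thm}\label{thm:check}
Let $A,B$ be polyhedra with $A\not\to^*B$ in $\pn$.
\begin{enumerate}
\item One can compute in polynomial time a locally closed bi-separator for $(A,B)$ in $\pn$ with at most $2|P|+1$ clauses. It contains all pairs $(m,m)$, and has the fewest clauses among the bi-separators in DNF that do so.
\item This formula, and those of Theorems~\ref{thm:sep} and~\ref{thm:bisep}, can be annotated in polynomial time so that their correctness is checkable in uniform $\mathrm{TC}^0$.
\end{enumerate}
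\end{thm}

\begin{proof}
(1) The diagonal $\{(m,m):m\in\Rpos^P\}$ is given by homogeneous atoms, and cannot reach $A\times B$ in $\dn$. Apply Theorem~\ref{thm:sep} and Proposition~\ref{prop:ladder}.

(2) Inner products and comparisons of rational numbers are in uniform $\mathrm{TC}^0$~\cite{HAB02}. The annotation contains the rungs. A transition $t$ belongs to $U_i$ iff $t\notin Q_j^\bullet\cup\pre R_j$ and $f_j[t]=0$ for all $j\le i$. So all sets $U_i$, $X_i$ and $Y_i$ can be computed in parallel, and the definition of a ladder can be checked in $\mathrm{TC}^0$. Invariance then follows from Proposition~\ref{prop:ladder}. For Theorem~\ref{thm:bisep}, we check two ladders and evaluate the formula at $u$, $v$ and $z$.

For Theorem~\ref{thm:sep}, and hence for Item~1, let $A_i'=\{m\in A:h_1(m)\le0,\dots,h_i(m)\le0\}$. The annotation also contains Motzkin multipliers for the emptiness of
\[
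B\cap\varphi_i,\qquad A_{i-1}'\cap\{m(Q_i)>0\},\qquad A_{i-1}'\cap\{f_i<0\}\qquad(1\le i\le k),
\]
and of $A_k'$ if the ladder is not capped. These sets are indeed empty, since~\eqref{eq:dual} gives $A_i'\subseteq A_i$ for every round that executes Step~3. The multipliers are checked by inner products.

Conversely, suppose that all checks succeed. Then the formula misses $B$. For $m\in A$, let $i$ be least with $h_i(m)>0$. If there is no such index, then the ladder is capped, and we let $i=k$. We have $m\in A_{j-1}'$ for all $j\le i$, so $m$ satisfies $\varphi_i$.
\end{proof}

\section{Conclusion}

For continuous Petri nets, separators between polyhedra and locally closed bi-separators between markings can be given the minimum number of clauses in polynomial time. For the latter, the exact worst case is $\nu(|P|,|T|)$ clauses, in place of the earlier bound $2|T|+1$. The certificates refer to the original net and can be checked in $\mathrm{TC}^0$.

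Two finer questions remain open. We minimize the number of distinct atoms of a separator only up to a constant factor, and do not know the complexity of minimizing it exactly. Further, our bi-separators for two polyhedra are minimal among those that contain the whole diagonal. We do not know whether Theorem~\ref{thm:bisep} extends to polyhedra without this condition.

\end{document}
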